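\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\XX}{\mathbb{X}}
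\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Mild Solutions of Rough Stochastic Evolution Equations\\ with a Nonlinear Rough Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic equation
$du_t=[L_tu_t+f(t,u_t)]dt+g(c_t,u_t)d\bX_t+h(t,u_t)dW_t$
on a scale of interpolation spaces. Here $\bX$ is an $\alpha$-H\"older rough path with $\alpha\in(1/3,1/2]$, $W$ is a Brownian motion and $c$ is an adapted parameter. Liang and Tang treated affine $g$ and left the nonlinear case open. We prove local well-posedness for nonlinear $f,h,g$ whose losses of spatial regularity are $\lambda<1$, $\mu<1/2$ and $\nu\le\alpha$. This range is exact. At the critical value $\nu=\alpha$ we take $\bX$ little-H\"older, and this condition cannot be dropped. We also show that solutions may explode even if $g$ is bounded and smooth and $f,h$ are globally Lipschitz. Under linear growth conditions we obtain global solutions and moment bounds if $h$ is H\"older continuous, of order greater than $1/2-\alpha$ in time, or if it grows at most like $|u|^{1/(2-2\alpha)}$. Both thresholds are optimal for $\alpha<1/2$.
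\end{abstract}

\noindent\textit{MSC2020 subject classifications}: 60H15, 60L50, 60L20.

\section{Introduction}

The rough path theory of Lyons \cite{Lyo98} and Gubinelli \cite{Gub04} was adapted to mild solutions of parabolic equations by Gubinelli and Tindel \cite{GT10} and Deya et al.\ \cite{DGT12}. Gerasimovi\v{c}s et al.\ \cite{GHN21} built a local theory on monotone families of interpolation spaces, and Hesse and Neam\c{t}u \cite{HesN22} obtained global solutions in that setting. Later work covers quasilinear equations \cite{HocN24}, integrable bounds \cite{BGV25} and drivers with jumps \cite{BGL26}. In finite dimensions, equations with both a rough and an It\^o term were solved by Diehl et al.\ \cite{DOR15} through a joint lift of the two noises, and by Friz et al.\ \cite{FHL21} through L\^e's stochastic sewing lemma \cite{Le20}. Dause et al.\ \cite{DFP26} connect the latter theory with the rough semimartingales of \cite{FZK23}, for bounded coefficients and for linear rough terms. Huber \cite{Hub26} proves weak existence for It\^o coefficients of linear growth when the curvature of the rough vector field decays at infinity.

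This paper concerns the rough stochastic partial differential equation (rough SPDE)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&du_t=[L_tu_t+f(t,u_t)]\,dt+g(c_t,u_t)\,d\bX_t+h(t,u_t)\,dW_t,\quad t\in(0,T],\\
&u_0=\xi\in\cH_\gamma ,
\end{aligned}\right.
\end{equation}
on a scale $(\cH_a)_{a\in\R}$. The rough path $\bX$ is deterministic and $\alpha$-H\"older, with $\alpha\in(\frac13,\frac12]$. The adapted path $c$ carries the dependence of $g$ on time and chance. The coefficients $f,h,g$ send $\cH_\gamma$ to $\cH_{\gamma-\lambda}$, $\cH_{\gamma-\mu}$, $\cH_{\gamma-\nu}$ respectively. If $S$ denotes the propagator of $(L_t)$, the mild form of \eqref{eq} is
\begin{equation}\label{mild}
u_t=S_{0,t}\xi+\int_0^tS_{r,t}f(r,u_r)\,dr+\int_0^tS_{r,t}g(c_r,u_r)\,d\bX_r+\int_0^tS_{r,t}h(r,u_r)\,dW_r .
\end{equation}

Liang and Tang \cite[Theorem 4.3]{LT24} proved global well-posedness for random Lipschitz $f,h$ and \emph{affine} $g$, with $\lambda<1$, $\mu<\frac12$ and $\nu<\alpha$. At the end of their Section 4 they explain why neither their method nor that of \cite{FHL21} extends directly to nonlinear $g$, even to a deterministic autonomous $g\in C^3_b$. Our results are the following.
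\begin{enumerate}[(1)]
\item For nonlinear $g$ and all $\lambda<1$, $\mu<\frac12$, $\nu\le\alpha$, equation \eqref{eq} has a unique maximal solution. It has continuous paths in $\cH_\gamma$ and depends continuously on the data (Theorems \ref{local} and \ref{cont}). For $\nu=\alpha$ we assume that $\bX$ is little-H\"older and that the scale is obtained by real interpolation, as every Hilbert scale is. The statement fails for $\lambda=1$, for $\mu=\frac12$, for $\nu>\alpha$, and for $\nu=\alpha$ with general $\bX$ (Proposition \ref{range}).
\item The global theorem of \cite{LT24} becomes false if the affine coefficient is simply replaced by $g\in C_b^\infty$. For every $\alpha<\frac12$, explosion already occurs in $\R^2$ (Proposition \ref{explosion}).
\item Under linear growth conditions that cover both affine and bounded $g$, the solution is global in each of three cases: $g$ is affine; $h$ satisfies a H\"older condition, of order $\varrho>\frac12-\alpha$ in time; or $h$ grows like $|u|^\kappa$ with $\kappa\le\frac1{2-2\alpha}$ and $\kappa<1$ (Theorem \ref{global}). For $\alpha<\frac12$ neither threshold can be improved.
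\end{enumerate}
To our knowledge, the case $\nu=\alpha$ in (1) is new even for $h=0$. Likewise, (2) and the two nonlinear cases of (3) appear to be new even in finite dimensions.

We first solve the equation path by path, with the two It\^o terms replaced by a given forcing, and then find the forcing as a fixed point. The enhancement of the martingale used here comes from \cite{DOR15,FZK23}, and a fixed point in the martingale is the central device of \cite{DFP26} in finite dimensions. For the critical loss we prove a maximal regularity version of the mild sewing lemma of \cite{GT10}, using real interpolation in the spirit of Da Prato and Grisvard \cite{DPG79}. The global bound isolates the one term that is not linear in the size of the solution, namely the Taylor remainder of $g$ along the martingale. We either sum it over all scales, or cancel it up to a martingale by adding a Gaussian average to the germ. Centring dyadic sums and using conditional expectations as germs are ideas from \cite{Le20}. Our conditions on $Dg\,g$ are variants of those of Lejay \cite{Lej12} and of \cite{HesN22}.

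For affine $g$, the data in \cite{LT24} are more general than ours in two respects. Their free terms need only be $L^m$-integrable, and their coefficients need only be controlled in conditional mean. Their solutions are continuous in $L^m(\Omega)$, whereas ours have continuous paths.

Section \ref{S2} fixes the setting. Section \ref{S3} contains the deterministic estimates, and Section \ref{S4} the main theorems. Section \ref{S5} gives the counterexamples. Section \ref{S6} treats a heat equation with pointwise nonlinearities in any dimension.

\section{Preliminaries}\label{S2}

Fix $T>0$, $\gamma\in\R$ and exponents with
\begin{equation}\label{exps}
\begin{gathered}
\tfrac13<\nu\le\alpha\le\tfrac12,\qquad 1-\nu<\theta<2\beta<2\nu,\qquad \theta-\tfrac12<\varrho\le\beta,\\
\beta\vee(\theta+\nu-1)\le\mu<\tfrac12,\qquad \mu+\nu\le\lambda<1 .
\end{gathered}
\end{equation}
A coefficient with a given loss of regularity also has every larger loss. So \eqref{exps} covers all losses $\lambda<1$, $\mu<\frac12$, $\nu\le\alpha$, and a loss below $\alpha$ is covered with $\nu<\alpha$. The exponent $\varrho$ can be taken arbitrarily close to $\frac12-\alpha$. We call $\nu=\alpha$ the \emph{critical case}. Put
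\[
\eta=\theta-\nu,\qquad\zeta=\mu+\nu,\qquad\sigma=\theta+\nu,\qquad\text{so that}\quad 0<\eta<\beta\le\mu<\theta<\zeta<1<\sigma .
\]
Fix $\eps>0$ such that
\[
5\eps<\min\{\eta,\ \sigma-1,\ 2\beta-\theta,\ \tfrac12-\mu,\ 1-\lambda,\ \varrho+\tfrac12-\theta\},
\]
and also $\eps\le\alpha-\nu$ if $\nu<\alpha$. The letter $p$ denotes any finite exponent with $p\ge1/\eps$.

Whenever times $s<t$ are present, $\ell$ stands for $t-s$; otherwise $\ell\in(0,T]$. We set $\ell_k=2^{-k}T$. Constants hidden in $\lesssim$ never depend on the subinterval of $[0,T]$ under consideration. The space $(\Omega,\cF,(\cF_t),\PP)$ satisfies the usual conditions and carries a $d$-dimensional Brownian motion $W$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $\E_s=\E[\,\cdot\,|\cF_s]$.

\subsection{Functional analytic framework}

Let $(\cH_a,|\cdot|_a)_{a\in\R}$ be a monotone family of interpolation spaces as in \cite{GHN21}. These are separable Banach spaces, densely embedded in one another and decreasing in $a$, with $|x|_{(1-\vartheta)a+\vartheta b}\lesssim|x|_a^{1-\vartheta}|x|_b^\vartheta$ for $\vartheta\in[0,1]$. We use the same notation for norms on finite products.

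We assume that the spaces have martingale type 2, as Hilbert spaces do. Then, for $2\le r<\infty$, martingale differences $d_i$ and progressive integrands $\sfh$ satisfy (see \cite{Pis16,Brz97})
\begin{equation}\label{bdg}
\Big\|\sum_id_i\Big\|_r\lesssim\Big(\sum_i\|d_i\|_r^2\Big)^{1/2},\qquad
\Big\|\int\sfh\,dW\Big\|_r\lesssim\Big\|\Big(\int|\sfh|^2dt\Big)^{1/2}\Big\|_r .
\end{equation}
Of the propagator we use only that it is strongly continuous on each $\cH_a$, that $S_{t,t}=\id$ and $S_{r,t}S_{s,r}=S_{s,t}$, and that
\begin{equation}\label{S}
|S_{s,t}x|_{a+b}\lesssim\ell^{-b}|x|_a\quad(b\ge0),\qquad|(S_{s,t}-\id)x|_{a-b}\lesssim\ell^b|x|_a\quad(0\le b\le1).
\end{equation}

\emph{In the critical case} we assume in addition that, for some $q\in[1,\infty)$,
\begin{equation}\label{real}
(\cH_a,\cH_b)_{\vartheta,q}=\cH_{(1-\vartheta)a+\vartheta b},\qquad a<b,\ 0<\vartheta<1,
\end{equation}
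and we put $q'=q$. Hilbert scales, that is, domains of the powers of a positive self-adjoint operator, satisfy \eqref{real} with $q=2$. If $\nu<\alpha$, we put $q=\infty$ and $q'=1$.

With infima taken over all decompositions $x=x_0+x_1$, define
\begin{gather*}
\se^{a,b}_\ell(x)=\inf\big(\ell^{-b}|x_0|_{a-b}+\ell^\eps|x_1|_{a+\eps}\big),\qquad b\in\{\eps,\eta\},\\
\sK^a_\ell(x)=\inf\big(\ell^{-\eta}|x_0|_{a-\eta}+|x_1|_a\big),\qquad|x|_{a,*}=\sup_{0<\ell\le T}\ell^\eps\sK^a_\ell(x).
\end{gather*}
The choice $x_1=S_{0,\ell}x$ gives $\se_\ell^{a,b}(x)\lesssim|x|_a$ and $|x|_{a,*}\lesssim|x|_{a-\eps}$. Since $\se_\ell^{a,\eta}$ is subadditive, it follows that $\se^{a,\eta}_\ell\lesssim\sK^a_\ell$. Moreover,
\begin{equation}\label{KJ}
\big\|(\se^{a,b}_{\ell_k}(x))_{k\ge0}\big\|_{l^q}\lesssim|x|_a,\qquad
\Big|\sum_{k\ge0}x_k\Big|_a\lesssim\big\|(\ell_k^{-\eta}|x_k|_{a-\eta}+\ell_k^\eta|x_k|_{a+\eta})_{k\ge0}\big\|_{l^{q'}} .
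\end{equation}
In the critical case these are the discrete $K$- and $J$-methods \cite[Chapter 3]{BL76}. If $\nu<\alpha$, the first bound has just been shown and the second follows from the interpolation inequality. Finally, \eqref{S} gives, for $s\le r\le t$,
\begin{equation}\label{Se}
|S_{s,t}x|_{a+b}\lesssim\ell^{-b}\se_\ell^{a,\eta}(x)\ \ (b\ge\eps),\qquad
|(S_{s,r}-\id)x|_{a-b}\lesssim\ell^b\se_\ell^{a,\eta}(x)\ \ (\eta\le b\le1-\eps).
\end{equation}

\subsection{Increment operators and H\"older type spaces}

Let $I=[t_0,t_1]\subset[0,T]$. For functions of one or two times in $I$ we write
\[
\delta y_{s,t}=y_t-y_s,\qquad\hat\delta y_{s,t}=y_t-S_{s,t}y_s,\qquad\delta\Xi_{s,r,t}=\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t},
\]
and $|\Xi|_{b,a}=\sup_{s<t}\ell^{-b}|\Xi_{s,t}|_a$.

In the critical case this supremum has to be replaced by a norm that is summable over scales. For a nonnegative function $\varphi=(\varphi_{s,t})_{s<t}$ put
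\[
\varphi^k(t)=\sup_{[r,v]\subset I\cap[t-\ell_k,t]}\Big(\frac{v-r}{\ell_k}\Big)^\eps\varphi_{r,v},\qquad
[\varphi]=\sup_{t\in I}\big\|(\varphi^k(t))_{k\ge0}\big\|_{l^q},
\]
and $\tilde\varphi_{s,t}=\sup_{[r,v]\subset[s,t]}((v-r)/\ell)^\eps\varphi_{r,v}$. The bracket is monotone in $\varphi$ and in $I$, subadditive, and lower semicontinuous under pointwise convergence. It satisfies
\begin{equation}\label{br}
\sup\varphi\lesssim[\varphi]=[\tilde\varphi],\qquad[\ell^\eps]\lesssim1,\qquad[\se_\ell^{a,b}(x)]\lesssim|x|_a .
\end{equation}
The last bound follows from \eqref{KJ}, Young's convolution inequality and
\begin{equation}\label{young}
\sup_{\ell\le\ell_k}(\ell/\ell_k)^\eps\se^{a,b}_\ell(x)\lesssim\sum_{j\ge k}2^{-(j-k)\eps}\se^{a,b}_{\ell_j}(x).
\end{equation}
Write $[\Xi]_{b,a}=[\ell^{-b}|\Xi|_a]$. Let $E_a$ be the Banach space of all $y\in C(I,\cH_a)$ with
\[
\|y\|_{E_a}=\sup_I|y|_a+[\delta y]_{\eta,a-\eta}+\big[\ell^{-\eps}|\delta y|_{a,*}\big]<\infty .
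\]
If $\nu<\alpha$, then $[\varphi]$ is equivalent to $\sup\varphi$, and $E_a$ is the familiar space $C(I,\cH_a)\cap C^\eta(I,\cH_{a-\eta})$.

\begin{lemma}\label{env}
Put $\se^a(y)_{s,t}=\sup_{r\in[s,t]}\se_\ell^{a,\eta}(y_r)$. Then $[\se^a(y)]\lesssim\sup_I|y|_a+[\ell^{-\eps}|\delta y|_{a,*}]$. If $\nu<\alpha$, the last term may be omitted.
\end{lemma}

\begin{proof}
For $r\in I\cap[t-\ell_k,t]$ and $\ell\le\ell_k$, the bound $\se_\ell^{a,\eta}\lesssim\sK_\ell^a$ gives
\[
(\ell/\ell_k)^\eps\se_\ell^{a,\eta}(y_r)\lesssim(\ell/\ell_k)^\eps\se_\ell^{a,\eta}(y_t)+\ell_k^{-\eps}|\delta y_{r,t}|_{a,*}.
\]
Take the supremum over $r$ and $\ell$, then the $l^q$-norm in $k$, and use \eqref{young}. For $q=\infty$ it suffices to use $\se_\ell^{a,\eta}(y_r)\lesssim|y_r|_a$.
\end{proof}

\subsection{Rough paths}

Let $\bX=(X,\XX)\in\mathscr C^\alpha([0,T],\R^e)$. This means that $|\delta X_{s,t}|\lesssim\ell^\alpha$, $|\XX_{s,t}|\lesssim\ell^{2\alpha}$ and $\delta\XX_{s,r,t}=\delta X_{s,r}\otimes\delta X_{r,t}$. \emph{In the critical case} we assume that $\bX$ is little-H\"older: the two bounds are $o(\ell^\alpha)$ and $o(\ell^{2\alpha})$, uniformly as $\ell\to0$. Every limit in $\mathscr C^\alpha$ of lifts of smooth paths has this property. In both cases we fix a nondecreasing function $\omega$ with
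\begin{equation}\label{om}
|\delta X_{s,t}|\le\omega(\ell)\ell^\nu,\qquad|\XX_{s,t}|\le\omega(\ell)\ell^{2\nu},\qquad\omega(\ell)\ge\ell^\eps,\qquad\omega(0+)=0 .
\end{equation}
If $\nu<\alpha$, we take $\omega(\ell)=C\ell^\eps$.

Let $V$ be a separable Banach space. A \emph{parameter} is a pair $\bc=(c,\CC)$, with values in $V$ and $V^e$, such that
\[
\delta\CC_{s,r,t}=\delta c_{s,r}\otimes\delta X_{r,t},\qquad
\|\bc\|_I=\sup_I|c|+\sup_{s<t}\frac{|\delta c_{s,t}|}{\ell^\beta}+\sup_{s<t}\frac{|\CC_{s,t}|}{\ell^{\beta+\nu}}<\infty .
\]
One should think of $\CC_{s,t}$ as $\int_s^t\delta c_{s,r}\otimes dX_r$. Every path controlled by $X$ defines a parameter in this way. So does almost every path of an It\^o process with bounded coefficients in a Hilbert space, by the proof of Lemma \ref{kol} below.

A \emph{forcing} is a triple $\bM=(F,M,\MM)$ such that
\[
\delta\MM_{s,r,t}=\delta M_{s,r}\otimes\delta X_{r,t},\qquad
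\|\bM\|_I=|\delta F|_{\lambda+2\eps,\gamma-\lambda}+|\delta M|_{\mu+2\eps,\gamma-\mu}+|\MM|_{\zeta+2\eps,\gamma-\mu}<\infty .
\]

\section{Convolution and composition}\label{S3}

This section is deterministic.

\subsection{Rough convolutions with maximal regularity}

The first lemma recovers the full spatial regularity of a path from its mild increments.

\begin{lemma}\label{syn}
Let $y:I\to\cH_{\gamma-\eta}$ satisfy $y_{t_0}\in\cH_\gamma$ and $|\hat\delta y_{s,t}|_{\gamma-\eta}\le\omega(\ell)\ell^\eta\varphi_{s,t}$, where $[\varphi]<\infty$. Then $y\in E_\gamma$ and $\|y\|_{E_\gamma}\lesssim|y_{t_0}|_\gamma+\omega(|I|)[\varphi]$.
\end{lemma}

\begin{proof}
For $b\in\{\eps,\eta\}$ we have $|(S_{s,t}-\id)S_{t_0,s}x|_{\gamma-b}\lesssim\ell^b\se_\ell^{\gamma,\eps}(x)$. Hence $\|S_{t_0,\cdot}x\|_{E_\gamma}\lesssim|x|_\gamma$ by \eqref{br}, and we may assume $y_{t_0}=0$.

Fix $t\in I$, and put $s_i=t_0\vee(t-\ell_i)$ and $z_i=\hat\delta y_{s_i,s_{i+1}}$. Then $y_t=\sum_{i\ge0}S_{s_{i+1},t}z_i$ in $\cH_{\gamma-\eta}$. If $z_i\ne0$, then $t-s_{i+1}=\ell_{i+1}<|I|$ and $|z_i|_{\gamma-\eta}\le\omega(\ell_{i+1})\ell_i^\eta\varphi^i(t)$. By \eqref{S} and \eqref{KJ},
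\[
|y_t|_\gamma\lesssim\big\|(1_{\{\ell_{i+1}<|I|\}}\omega(\ell_{i+1})\varphi^i(t))_i\big\|_{l^{q'}}\lesssim\omega(|I|)[\varphi].
\]
The same argument on $[s,t]$ gives $|\hat\delta y_{s,t}|_\gamma\lesssim\omega(\ell)[\varphi]$. Thus $y$ is uniformly close on short intervals $[s,t]$ to the continuous path $S_{s,\cdot}y_s$, so $y$ is continuous in $\cH_\gamma$.

Next, use the points $t-2^{-i}\ell$ in the same way to write $\hat\delta y_{s,t}=\sum_ix_i$, where
\[
|x_i|_\gamma+(2^{-i}\ell)^{-\eta}|x_i|_{\gamma-\eta}\lesssim2^{i\eps}\omega(|I|)\tilde\varphi_{s,t}.
\]
Since $\eps<\eta$, we have $\rho^\eps\sum_i2^{i\eps}\min\{1,(2^{-i}\ell/\rho)^\eta\}\lesssim\ell^\eps$ for all $\rho>0$. Therefore
\begin{equation}\label{star}
|\hat\delta y_{s,t}|_{\gamma,*}\lesssim\omega(|I|)\ell^\eps\tilde\varphi_{s,t}.
\end{equation}
For $s\in[s_k,t]$, with $s_{-1}=t_0$, we have
\[
\delta y_{s,t}=\sum_{i\le k-2}(S_{s,t}-\id)S_{s_{i+1},s}z_i+\hat\delta y_{s_{k-1},t}-\hat\delta y_{s_{k-1},s}.
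\]
In each nonzero term of the sum, $s-s_{i+1}\ge\ell_{i+2}$. Its $\cH_{\gamma-\eps}$-norm is therefore $\lesssim\omega(|I|)\ell_k\ell_i^{\eps-1}\varphi^i(t)$. Together with \eqref{star} this gives
\[
\ell_k^{-\eps}\sup_{s\in[s_k,t]}|\delta y_{s,t}|_{\gamma,*}\lesssim\omega(|I|)\sum_{i\le k}2^{-(k-i)(1-\eps)}\varphi^i(t).
\]
The triangle inequality and Young's inequality now give $[\ell^{-\eps}|\delta y|_{\gamma,*}]\lesssim\omega(|I|)[\varphi]$. Finally, $\delta y_{s,t}=\hat\delta y_{s,t}+(S_{s,t}-\id)y_s$, so \eqref{Se} and Lemma \ref{env} bound $[\delta y]_{\eta,\gamma-\eta}$.
\end{proof}

For a germ $\Xi$ and a function $\Xi^1$, which will be its first order part, put
\[
\cN_{s,t}(\Xi,\Xi^1)=\frac{|S_{s,t}\Xi_{s,t}|_{\gamma-\eta}}{\ell^\eta}+\frac{|S_{s,t}\Xi_{s,t}-\Xi^1_{s,t}|_{\gamma-\theta}}{\ell^\theta}+\sup_{r\in[s,t]}\frac{|(S_{s,r}-\id)\Xi_{r,t}|_{\gamma-\sigma}}{\ell^\sigma}.
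\]
This is a seminorm in the pair $(\Xi,\Xi^1)$. By \eqref{Se} and \eqref{om},
\begin{equation}\label{tab1}
\cN(Y_s\delta X_{s,t},Y_s\delta X_{s,t})\lesssim\omega(\ell)\,\se^{\gamma-\nu}(Y),\qquad
\cN(Y'_s\XX_{s,t},0)\lesssim\omega(\ell)\,\se^{\gamma-2\nu}(Y').
\end{equation}
By \eqref{S} and $\sigma-\mu\le1$, every function $P$ of two times satisfies
\begin{equation}\label{tab2}
\cN(P,P)\lesssim\ell^{2\eps}|P|_{\mu+2\eps,\gamma-\mu},\qquad
\cN(P,0)\lesssim\ell^{2\eps}|P|_{a+2\eps,\gamma-a}\quad(\theta\le a\le1).
\end{equation}
Note that $\ell^{2\eps}\le\omega(\ell)\ell^\eps$.

Let $\DD_n$ be the set of intervals $[j\ell_n,(j+1)\ell_n]\subset[0,T]$. We identify each of them with the triple formed by its endpoints and midpoint, and call such triples \emph{dyadic}. The term $\Lambda^2$ in the next theorem is needed only for global existence.

\begin{theorem}\label{sew}
Let $x\in\cH_\gamma$, $[\varphi]<\infty$ and $\cN(\Xi,\Xi^1)\le\omega(\ell)\varphi$. Suppose that $\delta\Xi=\Lambda^1+\Lambda^2$, where, for $s\le r\le t$ in $I$,
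\begin{gather}
|\Lambda^1_{s,r,t}|_{\gamma-\sigma}\le\omega(\ell)\ell^\sigma\varphi_{s,t},\qquad|\Lambda^2_{s,r,t}|_{\gamma-\zeta}\le K\ell^{\zeta+2\eps},\label{L1}\\
\Big|\sum_{J\in\DD_n,\,J\subset[s,t]}\Lambda^2_J\Big|_{\gamma-\zeta}\le K_n\ell^{\zeta+2\eps},\qquad\sum_{n\ge0}K_n\le K<\infty.\label{L2}
\end{gather}
Suppose that the limits over partitions $\pi$ of $[t_0,t]$,
\begin{equation}\label{lim}
y_t=S_{t_0,t}x+\lim_{|\pi|\to0}\sum_{[r,v]\in\pi}S_{r,t}\Xi_{r,v},
\end{equation}
exist in $\cH_{\gamma-\sigma}$. This is automatic if $\Lambda^2=0$. Then
\[
\|y\|_{E_\gamma}+[\delta y-\Xi^1]_{\theta,\gamma-\theta}\lesssim|x|_\gamma+\omega(|I|)\big([\varphi]+K\big).
\]
\end{theorem}

\begin{proof}
Inserting a point $r'$ into $[r,v]$ subtracts from the Riemann sum the quantity
\begin{equation}\label{ins}
S_{r,t}\delta\Xi_{r,r',v}+S_{r',t}(S_{r,r'}-\id)\Xi_{r',v}.
\end{equation}
If $\Lambda^2=0$, this is $O((v-r)^\sigma)$ in $\cH_{\gamma-\sigma}$, and the limit exists by the classical sewing lemma \cite[Lemma 4.2]{FH20}.

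Fix $s<t$ and $b\in\{\eta,\theta\}$, and let $\ell_{k+1}<\ell\le\ell_k$. For $n\ge k$ consider the nested partitions
\[
\pi_n=\{s,t\}\cup\big(\ell_n\mathbb Z\cap(s,t-\ell_n]\big).
\]
Then $\pi_k=\{s,t\}$. Pass from $\pi_n$ to $\pi_{n+1}$ one point at a time. The resulting triples have length at most $2\ell_n$, and their middle points are distinct elements of $\ell_{n+1}\mathbb Z\cap(s,t-\ell_{n+1}]$. Apart from at most three of them, they are consecutive elements of $\DD_n$.

The terms of \eqref{ins} that do not involve $\Lambda^2$ have total $\cH_{\gamma-b}$-norm at most a constant times
\[
\omega(\ell)\tilde\varphi_{s,t}\sum_{n\ge k}2^{(n-k)\eps}\ell_n^\sigma\sum_{j=1}^{2^{n-k+1}}(j\ell_n)^{b-\sigma}\lesssim\omega(\ell)\ell^b\tilde\varphi_{s,t},
\]
because $\eps<b\wedge(\sigma-1)$. The exceptional triples contribute $\lesssim\sum_{n\ge k}K\ell_n^{b+2\eps}$ through $\Lambda^2$.

Let $J_1,\dots,J_N$ be the consecutive dyadic triples of step $n$, with left endpoints $r_j$. Put $R_j=\sum_{i\ge j}\Lambda^2_{J_i}$, so that $|R_j|_{\gamma-\zeta}\le K_n(t-r_j)^{\zeta+2\eps}$. Summation by parts gives
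\[
\sum_jS_{r_j,t}\Lambda^2_{J_j}=S_{r_1,t}R_1+\sum_{j\ge2}S_{r_j,t}(\id-S_{r_{j-1},r_j})R_j .
\]
The $\cH_{\gamma-b}$-norm of this is $\lesssim K_n\ell^{b+2\eps}+K_n\sum_j\ell_n(t-r_j)^{b+2\eps-1}\lesssim K_n\ell^{b+2\eps}$. Altogether,
\[
|\hat\delta y_{s,t}-S_{s,t}\Xi_{s,t}|_{\gamma-b}\lesssim\omega(\ell)\ell^b(\tilde\varphi_{s,t}+K\ell^\eps).
\]
The case $b=\eta$ and Lemma \ref{syn} bound $\|y\|_{E_\gamma}$. For the remainder, write
\[
\delta y-\Xi^1=(\hat\delta y-S\Xi)+(S\Xi-\Xi^1)+(S_{s,t}-\id)y_s ,
\]
and use the case $b=\theta$, \eqref{Se} and Lemma \ref{env}.
\end{proof}

\subsection{Composition with a nonlinear coefficient}

A map between Banach spaces is of class $C^{k,1}_{\rm loc}$ if it is $k$ times Fr\'echet differentiable and its derivatives of orders $0,\dots,k$ are Lipschitz on bounded sets.

\begin{assumption}\label{Ag}
The map $g:V\times\cH_{\gamma-\theta}\to\cH^e_{\gamma-\sigma}$ restricts, for each $a\in[0,\theta]$, to a $C^{2,1}_{\rm loc}$ map from $V\times\cH_{\gamma-a}$ to $\cH^e_{\gamma-a-\nu}$.
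\end{assumption}

We call $a$ the \emph{level}. We write $\partial$ for the derivative in $c$ and $D$ for the derivative in $x$, and we put $g^{(2)}=Dg\,g$. Indices are contracted as usual: $g^{(2)}\XX=\sum_{i,j}(Dg^j)g^i\,\XX^{ij}$ and $Dg\,\MM=\sum_jDg^j\,\MM^j$.

\begin{lemma}\label{comp}
Let $\Psi$ be $C^{1,1}_{\rm loc}$ both from $V\times\cH_a$ to $\cH_b$ and from $V\times\cH_{a-\eta}$ to $\cH_{b-\eta}$. Then $(c,y)\mapsto\Psi(c,y)$ maps $C^\beta(I,V)\times E_a$ to $E_b$. It is bounded and Lipschitz on bounded sets, uniformly in $I$.
\end{lemma}

\begin{proof}
We have $\delta\Psi(c,y)=B^1\delta c+B^2\delta y$, where $B^1$ and $B^2$ are the averages of $\partial\Psi$ and $D\Psi$ over a segment. The first term is $O(\ell^\beta)$ in $\cH_b$, which suffices because $\beta>\eta+\eps$. The operator $B^2$ is bounded from $\cH_a$ to $\cH_b$ and from $\cH_{a-\eta}$ to $\cH_{b-\eta}$, hence also from $|\cdot|_{a,*}$ to $|\cdot|_{b,*}$. For two pairs of paths, write
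\[
B^2\delta y-\bar B^2\delta\bar y=(B^2-\bar B^2)\delta y+\bar B^2\delta(y-\bar y),
\]
and likewise for $B^1$. All the operator norms of $B^i-\bar B^i$ are $\lesssim\sup|c-\bar c|+\sup|y-\bar y|_a$.
\end{proof}

\subsection{The equation with a given forcing}

Let $\cD_M(I)$ be the set of pairs $(u,u')\in E_\gamma\times E^e_{\gamma-\nu}$ such that
\[
\|u\|_I:=\|u\|_{E_\gamma}+[R^u]_{\theta,\gamma-\theta}<\infty,\qquad\text{where } R^u_{s,t}=\delta u_{s,t}-u'_s\delta X_{s,t}-\delta M_{s,t}.
\]
For such a pair put $Y=g(c,u)$, $Y'=Dg(c,u)u'$ and
\begin{equation}\label{germ}
\begin{aligned}
\Xi^1_{s,t}&=\delta M_{s,t}+Y_s\delta X_{s,t},\\
\Xi_{s,t}&=\Xi^1_{s,t}+\delta F_{s,t}+Y'_s\XX_{s,t}+\partial g(c_s,u_s)\CC_{s,t}+Dg(c_s,u_s)\MM_{s,t}.
\end{aligned}
\end{equation}
The algebraic relations for $\XX$, $\CC$ and $\MM$ give
\begin{equation}\label{dXi}
\delta\Xi_{s,r,t}=-Q_{s,r}\delta X_{r,t}-\delta Y'_{s,r}\XX_{r,t}-\delta(\partial g(c,u))_{s,r}\CC_{r,t}-\delta(Dg(c,u))_{s,r}\MM_{r,t},
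\end{equation}
where
\[
Q_{s,r}=\delta Y_{s,r}-\partial g(c_s,u_s)\delta c_{s,r}-Dg(c_s,u_s)\big(\delta u_{s,r}-R^u_{s,r}\big).
\]
We call $u$ a \emph{pathwise solution} on $I$ with initial value $x$ if $(u,g(c,u))\in\cD_M(I)$ and $u$ equals the path \eqref{lim} built from the germ of this pair.

Let $(\bar x,\bar\bX,\bar\bc,\bar\bM)$ be a second set of data, with $\bar\bX$ satisfying \eqref{om} for the same $\omega$. We put
\[
\sd_I=|x-\bar x|_\gamma+\|\bc-\bar\bc\|_I+\|\bM-\bar\bM\|_I+\sup_{s<t}\Big(\frac{|\delta(X-\bar X)_{s,t}|}{\omega(\ell)\ell^\nu}+\frac{|\XX_{s,t}-\bar\XX_{s,t}|}{\omega(\ell)\ell^{2\nu}}\Big).
\]

\begin{proposition}\label{path}
Let Assumption \ref{Ag} hold, let $x\in\cH_\gamma$, and let $\bc$ and $\bM$ be given on $[0,T]$.
\begin{enumerate}[(i)]
\item There is a unique maximal pathwise solution starting from $x$ at time $0$. It either exists on $[0,T]$ or is unbounded in $\cH_\gamma$.
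\item For each $R$ there is $C_R$ with the following property. Suppose that $u$ exists on $[0,t]$, that $\sup_{[0,t]}|u|_\gamma$, $\|\bc\|_{[0,t]}$ and $\|\bM\|_{[0,t]}$ are at most $R$, and that $C_R\sd_{[0,t]}\le1$. Then $\bar u$ exists on $[0,t]$ and $\sup_{[0,t]}|u-\bar u|_\gamma\le C_R\sd_{[0,t]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|x|_\gamma,\|\bc\|_I,\|\bM\|_I\le R$, $\|u\|_I\le R_1$ and $\|u'\|_{E_{\gamma-\nu}}\le R_2$. The constants $C$ below depend on $R,R_1,R_2$, while $C_0$ does not.

Lemma \ref{comp}, with the levels $0$ and $\eta$, bounds $Y$ in $E_{\gamma-\nu}$ in terms of $R$ and $R_1$. Applied to $(c,u,u')\mapsto Dg(c,u)u'$, with the levels $\nu$ and $\theta$, it bounds $Y'$ in $E_{\gamma-2\nu}$. The terms $\delta F$, $\partial g\,\CC$ and $Dg\,\MM$ fall under \eqref{tab2} with $a=\lambda$, $\theta$ and $\zeta$. So \eqref{tab1} and Lemma \ref{env} give $\cN(\Xi,\Xi^1)\le\omega(\ell)\varphi$ with $[\varphi]\le C$.

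The definition of $R^u$ shows that $|\delta u_{s,t}|_{\gamma-\theta}\le C\ell^\beta$. Also, $Q-Dg(c_s,u_s)R^u$ is the second order Taylor remainder of $g$. Using level $\theta$ in \eqref{dXi}, we get
\[
|\delta\Xi_{s,r,t}|_{\gamma-\sigma}\le C\omega(\ell)\big(\ell^\nu|R^u_{s,r}|_{\gamma-\theta}+\ell^{2\nu}|\delta Y'_{s,r}|_{\gamma-2\nu-\eta}\big)+C\ell^{2\beta+\nu}.
\]
Since $\sigma=2\nu+\eta$ and $2\beta+\nu>\sigma+2\eps$, this is at most $\omega(\ell)\ell^\sigma\varphi_{s,t}$ with $[\varphi]\le C$, by \eqref{br}. Theorem \ref{sew} therefore defines a map $\Phi(u,u')=(y,Y)$ of $\cD_M(I)$ into itself, and
\begin{equation}\label{inv}
\|y\|_I\le C_0|x|_\gamma+C\omega(|I|).
\end{equation}

Now take two pairs, possibly for different data, and put
\[
\sd_1(u,\bar u)=\|u-\bar u\|_{E_\gamma}+[R^u-R^{\bar u}]_{\theta,\gamma-\theta},\qquad\sd_2(u',\bar u')=\|u'-\bar u'\|_{E_{\gamma-\nu}}.
\]
With the Taylor remainder in integral form, each term estimated above is a product. Its factors are increments of the data, $\delta u$, $R^u$, $Y$, $Y'$, $\delta Y'$, and values or averages of the first two derivatives of $g$. Each factor is Lipschitz with respect to $\sd_1+\sd_2+\sd_I$ in the norm in which it was estimated. This follows from Lemma \ref{comp} for $Y$ and $Y'$, and from Assumption \ref{Ag} for the derivatives. Replacing one factor at a time and applying Theorem \ref{sew} to $\Xi-\bar\Xi$, we obtain
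\begin{equation}\label{contr}
\begin{aligned}
\sd_1(y,\bar y)&\le C\sd_I+C\omega(|I|)\big(\sd_1(u,\bar u)+\sd_2(u',\bar u')\big),\\
\sd_2(Y,\bar Y)&\le C\sd_I+C\sd_1(u,\bar u).
\end{aligned}
\end{equation}

Choose $R_1=C_0R+1$, and let $R_2$ be the resulting bound for $Y$. If $|I|$ is below a threshold depending on $R$, then by \eqref{inv} the map $\Phi$ preserves the set defined by $R_1$ and $R_2$. This set is complete. It is nonempty, since it contains $(y,0)$ with $y$ obtained from $\Xi=\Xi^1=\delta M$. By \eqref{contr}, $\Phi^2$ is a contraction of it once the threshold is small enough. This proves local existence. Uniqueness follows by applying \eqref{contr} to two solutions on sufficiently short subintervals.

Solutions on two overlapping intervals glue to a solution on the union. Indeed, for all large $k$, uniformly in $t$, the window $[t-\ell_k,t]$ meets the union within one of the two intervals, so the brackets stay finite. The existence time depends only on $R$, and (i) follows.

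On short intervals where the data are bounded by $R+1$, \eqref{contr} gives $\sd_1(u,\bar u)\le C\sd_I$ for solutions. Iterating over a bounded number of overlapping intervals proves (ii).
\end{proof}

The Picard iterates are limits of Riemann sums. Hence, for adapted random data, the pathwise solution is adapted and its lifetime is a stopping time.

\section{Mild solutions of nonlinear rough SPDEs}\label{S4}

The standing assumptions of Section \ref{S2} remain in force.

\begin{assumption}\label{A}\leavevmode
\begin{enumerate}[(i)]
\item $g$ satisfies Assumption \ref{Ag}, and $\bc$ is a random parameter such that $c_t$ and $\CC_{s,t}$ are $\cF_t$-measurable.
\item $\xi$ is an $\cF_0$-measurable random variable in $\cH_\gamma$.
\item $f:[0,T]\times\Omega\times\cH_\gamma\to\cH_{\gamma-\lambda}$ and $h:[0,T]\times\Omega\times\cH_\gamma\to\cH^d_{\gamma-\mu}$ are progressively measurable. They are bounded and Lipschitz on bounded subsets of $\cH_\gamma$, uniformly on $[0,T]\times\Omega$.
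\end{enumerate}
\end{assumption}

\begin{definition}\label{sol}
Let $\tau$ be a stopping time with values in $[0,T]\cup\{\infty\}$. Let $u$ be adapted, with continuous paths in $\cH_\gamma$ on $[0,T]\cap[0,\tau)$, and put $M=\int_0^\cdot h(r,u_r)dW_r$. We call $(u,\tau)$ a \emph{local mild solution} of \eqref{eq} if the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $(u,g(c,u))\in\cD_M([0,t])$ for all $t\in[0,T]\cap[0,\tau)$.
\item For each $t$, equation \eqref{mild} holds almost surely on $\{t<\tau\}$. The rough convolution is the limit in probability in $\cH_{\gamma-\sigma}$, as $|\pi|\to0$, of
\[
\sum_{[r,v]\in\pi}S_{r,t}\big(g(c_r,u_r)\delta X_{r,v}+g^{(2)}(c_r,u_r)\XX_{r,v}+\partial g(c_r,u_r)\CC_{r,v}\big).
\]
\end{enumerate}
The solution is \emph{global} if $\tau=\infty$ almost surely.
\end{definition}

If $(c,c')$ is controlled by $X$, one may replace $\CC_{r,v}$ by $c'_r\XX_{r,v}$. For affine $g$ one then recovers the Riemann sums of \cite{LT24}.

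\subsection{Existence and uniqueness}

To progressive processes $\sff$ in $\cH_{\gamma-\lambda}$ and $\sfh$ in $\cH^d_{\gamma-\mu}$ we associate $\bM=(F,M,\MM)$, where
\[
F=\int_0^\cdot\sff_r\,dr,\qquad M=\int_0^\cdot\sfh_r\,dW_r,\qquad\MM_{s,t}=\delta M_{s,t}\otimes X_t-\int_s^tdM_r\otimes X_r .
\]
Thus $\MM_{s,t}=\int_s^tdM_r\otimes\delta X_{r,t}$ is an It\^o integral, and $\delta\MM_{s,r,t}=\delta M_{s,r}\otimes\delta X_{r,t}$.

\begin{lemma}\label{kol}
We have $\E\|\bM\|_{[0,t]}^p\lesssim\E\int_0^t(|\sff_r|_{\gamma-\lambda}^p+|\sfh_r|_{\gamma-\mu}^p)\,dr$. The bound on the $L^p$-norm of the $\MM$-component is proportional to the $\alpha$-H\"older seminorm of $X$.
\end{lemma}

\begin{proof}
For $F$ use H\"older's inequality. Denote the right-hand side by $B^p$, and set $\sfh=0$ after time $t$. By \eqref{bdg}, for $[r,v]\in\DD_n$ we have $\|\delta M_{r,v}\|_p\lesssim B\ell_n^{1/2-1/p}$ and $\|\MM_{r,v}\|_p\lesssim B\ell_n^{\alpha+1/2-1/p}$. Taking the maximum over $\DD_n$ costs a factor $2^{n/p}$.

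An interval $[s,s']$ with dyadic endpoints is a union of dyadic intervals $[r,v]$, at most two of each length. Correspondingly $\delta M_{s,s'}=\sum\delta M_{r,v}$ and $\MM_{s,s'}=\sum(\MM_{r,v}+\delta M_{r,v}\otimes\delta X_{v,s'})$. Since $\frac12-\frac2p>\mu+2\eps$, summing over $n$ and using continuity proves the claim.
\end{proof}

\begin{theorem}\label{local}
Under Assumption \ref{A}, there is a local mild solution $(u,\tau)$ of \eqref{eq} of which every other local mild solution is a restriction. Almost surely $\tau>0$, and $\sup_{t<\tau}|u_t|_\gamma=\infty$ on $\{\tau\le T\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to pathwise solutions.} Let $(u,\tau)$ satisfy Definition \ref{sol}(i), and build $\bM$ from $f(\cdot,u)$ and $h(\cdot,u)$. By stopping, we may assume that $u$ and $c$ are bounded. The sums $\sum S_{r,t}\delta F_{r,v}$ and $\sum S_{r,t}\delta M_{r,v}$ converge to the Bochner and It\^o convolutions in \eqref{mild}, by the strong continuity of $S$. By \eqref{bdg}, the sum $\sum S_{r,t}Dg(c_r,u_r)\MM_{r,v}$ is $O(|\pi|^\alpha)$ in $L^2$. The limit \eqref{lim} for the germ \eqref{germ} exists and is continuous in $t$. Hence Definition \ref{sol}(ii) holds if and only if $u$ is almost surely the pathwise solution for $\bM$.

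\emph{Step 2: uniqueness.} Let $(u,\tau)$ and $(\bar u,\bar\tau)$ be local mild solutions. Let $\tau'$ be the minimum of $\tau$, $\bar\tau$ and the first time at which one of $|u_t|_\gamma$, $|\bar u_t|_\gamma$, $\|\bc\|_{[0,t]}$, $\|\bM\|_{[0,t]}$, $\|\bar\bM\|_{[0,t]}$ reaches $R$. Proposition \ref{path}(ii) gives $|u_t-\bar u_t|_\gamma\le C\|\bM-\bar\bM\|_{[0,t]}$ for $t<\tau'$; when the last norm is not small, the bound is trivial. By Lemma \ref{kol},
\[
\E\,1_{\{t<\tau'\}}|u_t-\bar u_t|_\gamma^p\le C\int_0^t\E\,1_{\{r<\tau'\}}|u_r-\bar u_r|_\gamma^p\,dr .
\]
Apply Gronwall's lemma and let $R\to\infty$. We get $u=\bar u$ before $\tau\wedge\bar\tau$.

\emph{Step 3: a truncated problem.} For $R,K\in\mathbb N$ put $\chi_R(r)=1\wedge(R+1-r)^+$. Given a progressive pair $\mathsf y=(\sff,\sfh)$ in $L^p([0,T]\times\Omega)$, let $\bM$ be its forcing and $u$ the pathwise solution starting from $\xi$. Define
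\[
\mathcal T(\mathsf y)_t=\chi_K\big(\|\bM\|_{[0,t]}\big)\,\chi_R\Big(\|\bc\|_{[0,t]}+\sup_{[0,t]}|u|_\gamma\Big)\,\big(f(t,u_t),h(t,u_t)\big),
\]
with value $0$ from the lifetime of $u$ onwards. This process is progressive, and it is bounded by a constant that depends on $R$ but not on $K$. For two sets of data,
\begin{equation}\label{TL}
|\mathcal T(\mathsf y)_t-\bar{\mathcal T}(\bar{\mathsf y})_t|\le C_{R,K}\,(1\wedge\sd_{[0,t]}).
\end{equation}
This is trivial if both cut-offs vanish or if $\sd_{[0,t]}$ is not small. Otherwise it follows from Proposition \ref{path}(ii). When only $\mathsf y$ varies, Lemma \ref{kol} gives
\[
\E|\mathcal T(\mathsf y)_t-\mathcal T(\bar{\mathsf y})_t|^p\le C\int_0^t\E|\mathsf y_r-\bar{\mathsf y}_r|^p\,dr .
\]
So some power of $\mathcal T$ is a contraction. Let $\bM^{R,K}$ and $u^{R,K}$ correspond to its fixed point, and put
\[
\tau_{R,K}=\inf\Big\{t:\ \|\bM^{R,K}\|_{[0,t]}\ge K\ \text{ or }\ \|\bc\|_{[0,t]}+\sup_{[0,t]}|u^{R,K}|_\gamma\ge R\Big\},\qquad\inf\emptyset=\infty .
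\]
Before this time both cut-offs equal $1$. By Step 1, $(u^{R,K},\tau_{R,K})$ is a local mild solution.

\emph{Step 4: removing the truncation.} By Step 2 these solutions combine into a local mild solution with lifetime $\tau=\sup_{R,K}\tau_{R,K}$. Lemma \ref{kol} gives $\PP(\|\bM^{R,K}\|_{[0,T]}\ge K)\le C_RK^{-p}$. So, almost surely, for each $R$ there is a $K$ with $\|\bM^{R,K}\|_{[0,T]}<K$.

Take $R>|\xi|_\gamma+\|\bc\|_{[0,T]}$ and such a $K$. Then $\tau_{R,K}>0$. If moreover $\tau\le T$, then $\sup_{t<\tau_{R,K}}|u_t|_\gamma\ge R-\|\bc\|_{[0,T]}$. Letting $R\to\infty$ proves the blow-up criterion. It also shows that no continuous solution extends past $\tau$.
\end{proof}

\subsection{Continuity of the solution map}

\begin{theorem}\label{cont}
Let $(\xi^n,\bX^n,\bc^n)$ and $(\xi,\bX,\bc)$ satisfy the assumptions of Theorem \ref{local} with the same $f,g,h$. Suppose that $\bX^n\to\bX$ in $\mathscr C^\alpha$ and that $|\xi^n-\xi|_\gamma+\|\bc^n-\bc\|_{[0,T]}\to0$ in probability. Then, for each $t\in[0,T]$,
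\[
1_{\{t<\tau\}}\sup_{s\le t}|u^n_s-u_s|_\gamma\to0\quad\text{in probability},
\]
where the supremum is taken to be infinite if $\tau^n\le t$.
\end{theorem}

\begin{proof}
We can choose a common $\omega$ for which the rough path term of $\sd_{[0,T]}$ tends to $0$. For $\nu<\alpha$ this is clear. In the critical case, the convergent sequence has a common modulus $\omega_0$, and $\omega=C\sqrt{\omega_0}$ will do.

Fix $R$ and $K$, and let $\mathsf y^n,\mathsf y$ be the fixed points from Step 3 above. By \eqref{TL}, Lemma \ref{kol} and the linearity of $\MM$ in $X$,
\[
\E|\mathsf y^n_t-\mathsf y_t|^p\le o(1)+C\int_0^t\E|\mathsf y^n_r-\mathsf y_r|^p\,dr .
\]
By Gronwall's lemma the truncated forcings converge in probability. On $\{t<\tau_{R,K}\}$, Proposition \ref{path}(ii) then shows that the truncated solutions converge in probability, uniformly on $[0,t]$.

On this event the two quantities defining $\tau_{R,K}$ are strictly below $K$ and $R$ at time $t$. The same therefore holds for the $n$-th problem, outside a set whose probability tends to $0$. When it holds, the $n$-th truncated solution equals $u^n$ on $[0,t)$. The blow-up criterion then gives $\tau^n>t$, and the two agree on $[0,t]$. Finally, the events $\{t<\tau_{R,K}\}$ cover $\{t<\tau\}$.
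\end{proof}

\subsection{Global existence and moment bounds}

All bounds in the next assumption are uniform on $[0,T]\times\Omega$ and for $c$ in bounded sets. A derivative of $g$ is \emph{bounded at level $a$} if its norm, taken in the spaces of Assumption \ref{Ag}, is bounded over all $x\in\cH_{\gamma-a}$.

\begin{assumption}\label{B}\leavevmode
\begin{enumerate}[(i)]
\item $|f(t,x)|_{\gamma-\lambda}+|h(t,x)|_{\gamma-\mu}+\sum_{i=0}^2|\partial^ig(c,x)|_{\gamma-\nu}+\sum_{i=0}^1|\partial^ig^{(2)}(c,x)|_{\gamma-2\nu}\lesssim1+|x|_\gamma$.
\item $Dg$, $D^2g$ and $\partial Dg$ are bounded at the levels $\mu$ and $\theta$.
\item $g^{(2)}(c,\cdot)$ is Lipschitz from $\cH_{\gamma-\eta}$ to $\cH_{\gamma-\sigma}$. For $x\in\cH_\gamma$ and $y,v\in\cH_{\gamma-\theta}$,
\[
|D^2g(c,y)(g(c,x),v)|_{\gamma-\sigma}\lesssim|v|_{\gamma-\theta}.
\]
\item In the critical case, $Dg$ is bounded at the levels $0$ and $\eta$, and $g^{(2)}(c,\cdot)$ is Lipschitz from $\cH_\gamma$ to $\cH_{\gamma-2\nu}$.
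\end{enumerate}
\end{assumption}

Given Assumption \ref{Ag}, all these conditions on $g$ hold if $g$ is affine in $x$. They also hold if $g$ and its first two derivatives are bounded at every level, which covers the class proposed in \cite{LT24}. Section \ref{S6} gives a third class.

\begin{theorem}\label{global}
Let Assumptions \ref{A} and \ref{B} hold, together with one of the following conditions.
\begin{enumerate}[(a)]
\item $g(c,\cdot)$ is affine for every $c$.
\item With $N=1+|x|_\gamma+|y|_\gamma$,
\[
|h(t,x)-h(s,y)|_{\gamma-\theta}\lesssim N|t-s|^\varrho+N^{1-\varrho/\beta}|x-y|_{\gamma-\beta}^{\varrho/\beta}.
\]
\item $|h(t,x)|_{\gamma-\mu}\lesssim(1+|x|_\gamma)^\kappa$ for some $\kappa\le\frac1{2-2\alpha}$ with $\kappa<1$.
\end{enumerate}
Then the mild solution is global. If moreover $\|\bc\|_{[0,T]}$ is essentially bounded, then for every $m\in(0,\infty)$,
\begin{equation}\label{mom}
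\E\Big[\sup_{t\le T}|u_t|_\gamma^m\,\Big|\,\cF_0\Big]\le C_m(1+|\xi|_\gamma)^m .
\end{equation}
\end{theorem}

By the interpolation inequality, the spatial part of (b) holds if $h(t,\cdot)$ is Lipschitz from $\cH_{\gamma-\varrho}$ to $\cH_{\gamma-\theta}$. In particular, (b) holds with $\varrho=\theta-\mu$ for every time-independent $h$ that is Lipschitz with loss $\mu$ along the scale.

\begin{proof}
\emph{Step 1: localization.} For an interval $I$ on which $u$ exists, put
\[
A_I=1+\sup_I|u|_\gamma+|\delta u|_{\beta,\gamma-\beta},\qquad U=A_I+\|u\|_I+\|\bM\|_I .
\]
Write $\delta u_{s,t}=(\id-S_{s,t})\delta u_{s,t}+S_{s,t}(Y_s\delta X_{s,t}+\delta M_{s,t}+R^u_{s,t})$ and use \eqref{S}. This gives
\begin{equation}\label{AI}
A_I\lesssim1+\|u\|_I+\omega(|I|)\|\bM\|_I .
\end{equation}
Fix $R$; from now on constants may depend on $R$, $p$ and $\bX$. We condition on an event of $\cF_0$ on which $\xi$ is bounded and $|c_0|\le R$. This changes none of the constants. For large $N$ let
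\[
\tau_N=T\wedge\inf\{t:\ A_{[0,t]}>N\ \text{ or }\ \|\bc\|_{[0,t]}>R\}.
\]
Then $\tau_N<\tau$. Both running norms are left-continuous, so at time $\tau_N$ they are at most $N$ and $R$.

Fix deterministic times $t_0<t_1$ and let $I=[t_0,t_1]\cap[0,\tau_N]$, with $A_I=1$ if $I$ is empty. Build $\bM$ from $(\sff_t,\sfh_t)=1_I(t)(f(t,u_t),h(t,u_t))$. On $I$ this agrees with the original forcing. By Lemma \ref{kol}, $\|\,\|\bM\|_I\|_p\lesssim\|A_I\|_p$. We claim that there is a random variable $Z$ such that, whenever $I$ is nonempty,
\begin{equation}\label{claim}
\|u\|_I\lesssim|u_{t_0}|_\gamma+\omega(t_1-t_0)(U+Z),\qquad\text{and}\qquad\|Z\|_p\lesssim\|A_I\|_p .
\end{equation}

Assume the claim. If $t_1-t_0$ is small, independently of $N$ and $\xi$, then \eqref{AI} and \eqref{claim} give
\[
A_I\lesssim1+|u_{t_0\wedge\tau_N}|_\gamma+\omega(t_1-t_0)(\|\bM\|_I+Z).
\]
Take $L^p$-norms. Since $A_I\le N$, we can absorb the last term and obtain $\|A_I\|_p\lesssim1+\|\,|u_{t_0\wedge\tau_N}|_\gamma\|_p$. After finitely many steps,
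\[
\E\sup_{t\le\tau_N}|u_t|^p_\gamma\lesssim\E(1+|\xi|_\gamma)^p,\qquad\text{uniformly in }N.
\]
On $\{\|\bc\|_{[0,T]}\le R\}$ we have $\tau_N\uparrow\tau\wedge T$, so the blow-up criterion forces $\tau=\infty$ there. Since $R$ and the conditioning event are arbitrary, the solution is global and \eqref{mom} holds for $m=p$. Jensen's inequality gives the smaller values of $m$.

We prove \eqref{claim} by applying Theorem \ref{sew} on $I$.

\emph{Step 2: the terms that are linear in $U$.} We have $[\se^{\gamma-\nu}(Y)]+[\se^{\gamma-2\nu}(Y')]\lesssim U$. For $\nu<\alpha$ this follows from Lemma \ref{env} and Assumption \ref{B}(i). In the critical case use also Assumption \ref{B}(iv) and the argument of Lemma \ref{comp}. With \eqref{tab1}, \eqref{tab2} and Assumption \ref{B}(i),(ii), we get $\cN(\Xi,\Xi^1)\le\omega(\ell)\varphi$ with $[\varphi]\lesssim U$.

Call a function of $s\le r\le t$ \emph{regular} if its $\cH_{\gamma-\sigma}$-norm is at most $\omega(\ell)\ell^\sigma\varphi_{s,t}$ with $[\varphi]\lesssim U$. A term is regular if it is bounded by a constant times one of
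\[
U\ell^{\sigma+2\eps},\qquad\omega(\ell)\ell^\nu|R^u_{s,r}|_{\gamma-\theta},\qquad\omega(\ell)\ell^{2\nu}|\delta u_{s,r}|_{\gamma-\eta}.
\]
The second and third terms in \eqref{dXi} are regular, because
\[
|\delta Y'_{s,r}|_{\gamma-\sigma}\lesssim|\delta u_{s,r}|_{\gamma-\eta}+U\ell^\beta,\qquad|\delta(\partial g(c,u))_{s,r}|_{\gamma-\sigma}\lesssim U\ell^\beta .
\]
Write $g_s=g(c_s,\cdot)$, $y=u_s+\delta M_{s,r}$ and $w=Y_s\delta X_{s,r}$, so that $u_r=y+w+R^u_{s,r}$. Then
\begin{align*}
Q_{s,r}={}&\big(g_r(u_r)-g_s(u_r)-\partial g(c_s,u_s)\delta c_{s,r}\big)+\big(g_s(u_r)-g_s(y+w)\big)\\
&+\big(g_s(y+w)-g_s(y)-Dg_s(u_s)w\big)+G_{s,r},\\
G_{s,r}:={}&g_s(u_s+\delta M_{s,r})-g_s(u_s)-Dg_s(u_s)\delta M_{s,r}.
\end{align*}
In $\cH_{\gamma-\sigma}$, the first term is $O(U\ell^{2\beta})$ and the second is $O(|R^u_{s,r}|_{\gamma-\theta})$. The third equals $\int_0^1(Dg_s(y+\vartheta w)-Dg_s(u_s))w\,d\vartheta$. By Assumption \ref{B}(iii), its norm is $\lesssim(|\delta M_{s,r}|_{\gamma-\theta}+|w|_{\gamma-\theta})|\delta X_{s,r}|\lesssim U\ell^{2\beta}$. Hence
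\begin{equation}\label{dec}
\delta\Xi_{s,r,t}=\text{regular terms}-G_{s,r}\delta X_{r,t}-\delta(Dg(c,u))_{s,r}\MM_{r,t}.
\end{equation}
Since $Dg$ is bounded at level $\mu$, the last two terms are $O(U\ell^{\zeta+2\eps})$ in $\cH_{\gamma-\zeta}$, as \eqref{L1} requires of $\Lambda^2$. It remains to check \eqref{L2}, which concerns dyadic triples only.

\emph{Step 3: martingale differences, and case (a).} Let $(d_J)_{J\in\DD_n}$ be martingale differences in $\cH_{\gamma-\zeta}$ with $\|d_J\|_p\lesssim\|A_I\|_p\ell_n^{1/2+\nu}$. For $i\le n$, \eqref{bdg} gives
\[
\Big\|\max_{J'\in\DD_i}\Big|\sum_{J\subset J'}d_J\Big|_{\gamma-\zeta}\Big\|_p\lesssim\|A_I\|_p\,\ell_i^{1/2-1/p}\ell_n^\nu\lesssim\|A_I\|_p\,\ell_i^{\zeta+3\eps}\ell_n^\eps .
\]
A block of consecutive elements of $\DD_n$ is a union of dyadic intervals, at most two of each length. So the $d_J$ satisfy the first inequality in \eqref{L2} with random constants such that $\|K_n\|_p\lesssim\ell_n^\eps\|A_I\|_p$. In particular $\|\sum_nK_n\|_p\lesssim\|A_I\|_p$.

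This applies to $d_J=1_{\{s,r\in I\}}\delta(Dg(c,u))_{s,r}\MM_{r,t}$, where $J=(s,r,t)$, because the factor in front of $\MM_{r,t}$ is bounded and $\cF_r$-measurable. This disposes of the last term of \eqref{dec} in all three cases. In case (a) we have $G=0$, and \eqref{claim} follows.

\emph{Step 4: case (b).} Here $|\sfh_s|_{\gamma-\mu}\lesssim A_I$ and $|\delta\sfh_{s,t}|_{\gamma-\theta}\lesssim A_I\ell^\varrho$ on $I$. Let $\mathsf p_v$ be the density of $W_v$ and $\dot{\mathsf p}_v$ its derivative in $v$. Define an even function on $\R^d$ by
\[
\sk_{s,t}=\mathsf p_{t-s}\,\delta X_{s,t}-\int_s^t\dot{\mathsf p}_{v-s}\,\delta X_{s,v}\,dv .
\]
This is $\int_s^t\mathsf p_{v-s}\,dX_v$ after an integration by parts. The bound $\int|z|^j|\dot{\mathsf p}_v(z)|dz\lesssim v^{j/2-1}$ and the semigroup property give
\begin{equation}\label{ker}
\int|z|^j|\sk_{s,t}|\,dz\lesssim\omega(\ell)\ell^{\nu+j/2}\ \ (j=0,1,2),\quad\int\sk_{s,t}\,dz=\delta X_{s,t},\quad\sk_{s,t}-\sk_{s,r}=\mathsf p_{r-s}*\sk_{r,t}.
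\end{equation}
Put
\[
\Upsilon_{s,t}(c,x,k)=\int_{\R^d}\big(g(c,x+kz)-g(c,x)\big)\sk_{s,t}(z)\,dz,\qquad\Upsilon_{s,t}=\Upsilon_{s,t}(c_s,u_s,\sfh_s).
\]
Since $\sk_{s,t}$ is even and $D^2g$ is bounded, $|\Upsilon_{s,t}|_{\gamma-\zeta}\lesssim A_I^2\ell^{1+\nu}$. So replacing $\Xi$ by $\Xi+\Upsilon$ does not change the limit \eqref{lim}. Since $Dg$ is bounded, we also have $|\Upsilon_{s,t}|_{\gamma-\zeta}\lesssim A_I\ell^{1/2+\nu}$. By \eqref{tab2}, the bound on $\cN$ in Step 2 is therefore preserved. On non-dyadic triples we can put $\delta\Upsilon$ into $\Lambda^2$, along with the last two terms of \eqref{dec}.

For a dyadic triple $(s,r,t)$ with $s\in I$, let
\[
\Psi(v)=\int_{\R^d}\big(g_s(u_s+v+\sfh_sz)-g_s(u_s)-Dg_s(u_s)v\big)\sk_{r,t}(z)\,dz .
\]
By \eqref{ker},
\[
\E_s\Psi(\sfh_s\delta W_{s,r})=\Upsilon_{s,t}-\Upsilon_{s,r},\qquad
\Psi(\delta M_{s,r})=\Upsilon_{r,t}(c_s,y,\sfh_s)+G_{s,r}\delta X_{r,t}.
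\]
Consequently, if $[s,t]\subset I$,
\begin{align}
\delta\Upsilon_{s,r,t}-G_{s,r}\delta X_{r,t}={}&\E_s\Psi(\sfh_s\delta W_{s,r})-\Psi(\sfh_s\delta W_{s,r})\label{b1}\\
&+\Psi(\sfh_s\delta W_{s,r})-\Psi(\delta M_{s,r})\label{b2}\\
&+\Upsilon_{r,t}(c_s,y,\sfh_s)-\Upsilon_{r,t}(c_r,y+w+R^u_{s,r},\sfh_r).\label{b3}
\end{align}

We have $|\Psi(v)|_{\gamma-\zeta}\lesssim\ell^\nu(|v|_{\gamma-\mu}+\ell^{1/2}|\sfh_s|_{\gamma-\mu})$. So the right side of \eqref{b1}, multiplied by $1_{\{s\in I\}}$, is a martingale difference of the kind treated in Step 3. We put it into $\Lambda^2$.

The $\cH_{\gamma-\sigma}$-norm of \eqref{b2} is $\lesssim\omega(\ell)\ell^\nu|\delta M_{s,r}-\sfh_s\delta W_{s,r}|_{\gamma-\theta}\le\omega(\ell)\ell^{\sigma+\eps}\Sigma$, where
\[
\Sigma=\sup_n\max_{(s,r,t)\in\DD_n}\ell_n^{-\theta-\eps}\Big|\int_s^r1_{\{s,v\in I\}}\delta\sfh_{s,v}\,dW_v\Big|_{\gamma-\theta}.
\]
By \eqref{bdg}, $\|\Sigma\|_p\lesssim\|A_I\|_p\sum_n\ell_n^{1/2+\varrho-\theta-\eps-1/p}\lesssim\|A_I\|_p$. We put \eqref{b2} into $\Lambda^1$, which adds a multiple of $\Sigma$ to $[\varphi]$.

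In \eqref{b3} we change one argument at a time and use \eqref{ker}. In $\cH_{\gamma-\sigma}$, and up to constants, the costs are as follows:
\begin{itemize}
\item adding $w$ costs $A_I\ell^{1/2+2\nu}$, by Assumption \ref{B}(iii);
\item adding $R^u_{s,r}$ costs $\omega(\ell)\ell^\nu|R^u_{s,r}|_{\gamma-\theta}$, since $Dg$ is bounded;
\item replacing $\sfh_s$ by $\sfh_r$ costs $A_I\ell^{\varrho+1/2+\nu}$, for the same reason;
\item replacing $c_s$ by $c_r$ costs $A_I\ell^{\beta+1/2+\nu}$, since $\partial Dg$ is bounded.
\end{itemize}
So \eqref{b3} is regular. Theorem \ref{sew} now gives \eqref{claim} with $Z=\Sigma+\sum_nK_n$.

\emph{Step 5: case (c).} We may assume $\kappa>\frac12$. Put $\phi(x)=x\wedge x^2$. Then $|G_{s,r}|_{\gamma-\zeta}\lesssim\phi(|\delta M_{s,r}|_{\gamma-\mu})$. Also $|\delta X_{r,t}|\lesssim\ell^{1-1/(2\kappa)}$, because $\kappa\le1/(2-2\alpha)$. By H\"older's inequality and $1-\frac1p>\zeta+2\eps$, the terms $G_{s,r}\delta X_{r,t}$ satisfy the first inequality in \eqref{L2} with a constant multiple of
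\[
K'_n=\ell_n^{-1/(2\kappa)}\Big(\sum_{(s,r,t)\in\DD_n}\ell_n\,\phi(|\delta M_{s,r}|_{\gamma-\mu})^p\Big)^{1/p}.
\]
It remains to show that $Z'=\sum_nK_n'$ satisfies $\|Z'\|_p\lesssim\|A_I\|_p$.

We have $|\sfh|_{\gamma-\mu}\le H:=CA_I^\kappa$. For $j\in\mathbb Z$, build $M^j$ and $Z'_j$ from $\sfh1_{\{|\sfh|_{\gamma-\mu}\le2^j\}}$, and put $b_j=\E(1\wedge2^{-j}H)^{2p}$. By \eqref{bdg} with exponents $2p$ and $4p$,
\[
\big\|\phi(|\delta M^j_{s,r}|_{\gamma-\mu})\big\|_{2p}\lesssim\phi(x_n)\,b_j^{1/(2p)},\qquad x_n:=2^j\ell_n^{1/2}.
\]
Since $1<1/\kappa<2$, it follows that
\[
\|Z'_j\|_{2p}\lesssim2^{j/\kappa}b_j^{1/(2p)}\sum_nx_n^{-1/\kappa}\phi(x_n)\lesssim2^{j/\kappa}b_j^{1/(2p)}.
\]
The event $\{2^{j-1}<H\le2^j\}$ has probability at most $4^pb_j$, and on it $Z'=Z'_j$ almost surely. The Cauchy--Schwarz inequality gives
\[
\E(Z')^p\lesssim\sum_j2^{jp/\kappa}b_j\lesssim\E H^{p/\kappa}\lesssim\E A_I^p .
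\]
This proves \eqref{claim} in the last case.
\end{proof}

Taking $\cH_a=\R^n$ and $L=0$, we obtain a statement on rough SDEs.

\begin{corollary}\label{sde}
Let $g\in C_b^3(\R^n,\R^{n\times e})$. Let $f,h$ be progressively measurable and uniformly Lipschitz in $x$, with $f(\cdot,0)$ and $h(\cdot,0)$ bounded. Suppose that
\[
|h(t,x)-h(s,x)|\lesssim(1+|x|)|t-s|^\varrho\quad\text{for some }\varrho>\tfrac12-\alpha,
\]
or that $h$ satisfies (c). Then $du=f(t,u)dt+g(u)d\bX+h(t,u)dW$ has a unique global solution, and it satisfies \eqref{mom}.
\end{corollary}

\section{Optimality}\label{S5}

\subsection{Explosion}

When $u$ is large, the It\^o noise can move it quickly to places where $g(u)$ has the sign of $\dot X$. If this happens fast enough, a bounded rough coefficient produces a superlinear drift.

\begin{proposition}\label{explosion}
Let $\kappa\in(0,1]$ and $\varrho>0$ satisfy $(2-2\alpha)\kappa>1+2\varrho$. There are a scalar geometric rough path $\bX\in\mathscr C^\alpha$, a point $\xi\in\R^2$ and an adapted $[0,1]$-valued process $a$ with $|a_t-a_s|\le|t-s|^\varrho$, such that the solution of
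\[
du^1_t=a_t(1+|u^2_t|)^\kappa\,dW_t,\qquad du^2_t=\cos(u^1_t)\,d\bX_t,\qquad u_0=\xi,
\]
explodes by time $T$ with probability at least $\frac12$.
\end{proposition}

\begin{proof}
Choose $\alpha'>\alpha$ with $(2-2\alpha')\kappa>1+2\varrho$. For $k\ge k_0$ define $r_k$, $d_k$ and $n_k$ by
\[
r_k^{1+2\varrho}=k^{-2}4^{-\kappa k},\qquad d_k=k^4r_k,\qquad n_k=\lceil2^kd_k^{-\alpha'}\rceil .
\]
For large $k_0$ we have $d_k\le1$ and $T_*:=\sum_{k\ge k_0}4n_kd_k<T$. Divide $[0,T_*)$ into stages $k=k_0,k_0+1,\dots$. Stage $k$ has $n_k$ cycles, and each cycle has four phases of length $d_k$. In these phases $X$ is constant, rises linearly by $d_k^{\alpha'}$, is constant, and falls linearly back to $0$. Set $X=0$ after $T_*$. Then $X$ is $\alpha'$-H\"older. We take $\XX=\frac12(\delta X)^2$ and $\xi=(0,2^{k_0})$.

We construct $a$ and $u$ phase by phase. While $X$ moves, and after $T_*$, set $a=0$. Consider the first phase of a cycle, starting at time $s$. Let $\varsigma$ be the first time from $s$ on at which $u^1\in2\pi\mathbb Z$, capped at $s+d_k-r_k$, and put
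\[
a_t=\min\{t-s,\ r_k,\ (\varsigma+r_k-t)^+\}^\varrho .
\]
For $t\le\varsigma$ this does not depend on $\varsigma$, so the definition is not circular and $a$ is adapted. In the third phase do the same with the target $\pi+2\pi\mathbb Z$. The process $a$ has the required H\"older bound. In each phase one component of $u$ is constant and the other is an explicit integral. Since $X$ is locally Lipschitz on $[0,T_*)$ and $g^{(2)}=0$, the pair $(u,T_*)$ is a local mild solution.

Call a first or third phase successful if $u^1$ ends within $\pi/3$ of its target. During a cycle in which both are successful, $u^2$ is nondecreasing and gains between $d_k^{\alpha'}$ and $2d_k^{\alpha'}$. So, until the first failure, $2^k\le u^2\le2^{k+3}$ during stage $k$.

Suppose that no failure has yet occurred. If the target is not hit, $u^1$ stays in an interval of length $2\pi$ while accumulating quadratic variation at least $4^{\kappa k}r_k^{2\varrho}(d_k-2r_k)\ge k^2/2$. After $\varsigma$ it accumulates at most $81k^{-2}$. By a time change to Brownian motion, the conditional probability of failure is at most $Ce^{-k^2/C}$, with $C$ absolute. Since $n_k$ grows only exponentially, $\sum_{k\ge k_0}2n_kCe^{-k^2/C}\le\frac12$ for large $k_0$. If no phase fails, then $u^2_t\to\infty$ as $t\uparrow T_*$.
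\end{proof}

\begin{remark}
Let $\alpha<\frac12$. In this example $g\in C_b^\infty$, and $f=0$ and $h$ satisfy the hypotheses of \cite{LT24}. Taking $\kappa=1$ shows that Corollary \ref{sde} fails for every $\varrho<\frac12-\alpha$. Taking $\varrho$ small shows that (c) cannot be weakened to any $\kappa>\frac1{2-2\alpha}$. We do not decide the remaining cases, in which $\kappa>\frac1{2-2\alpha}$ and $\varrho\le\frac12-\alpha$ but $(2-2\alpha)\kappa\le1+2\varrho$.
\end{remark}

\subsection{The losses of regularity}

Let $T=1$ and $\gamma=0$. On sequences $x=(x_k)_{k\ge1}$ in $\R^2$ put $(Ax)_k=4^kx_k$ and $|x|_a=\|A^ax\|_{l^2}$. This is a Hilbert scale, and $L=-A$ satisfies \eqref{S}. The equations below decouple into finite-dimensional linear equations, which determine the coordinates $u_k$ of any solution.

\begin{proposition}\label{range}
In each of the following cases there is a linear equation \eqref{eq}, with $\xi\in\bigcap_a\cH_a$, that has no solution bounded in $\cH_0$ on any interval $[0,t]$ with $t>0$:
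\begin{enumerate}[(i)]
\item $\lambda=1$, or $\mu=\frac12$;
\item $\nu>\alpha$, with $\bX$ little-H\"older;
\item $\nu=\alpha$, with a weakly geometric $\bX\in\mathscr C^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\xi=0$ and $g=0$, and let $e_k$ be a unit vector in the $k$-th coordinate. The intervals $[2^{-j}-4^{-k},2^{-j}-4^{-k-1})$, $1\le j<k$, are disjoint. Put $f_t=4^ke_k$ on them and $f_t=0$ elsewhere, and take $h=0$. Then $|f_t|_{-1}\le1$, but $|u_k(2^{-j})|\ge e^{-1/4}-e^{-1}$ for all $k>j$.

Alternatively, put $h_t=2^ke_k$ on these intervals and take $f=0$. Then $|h_t|_{-1/2}\le1$, and the $u_k(2^{-j})$, $k>j$, are independent Gaussian variables with variances bounded below. In both cases, almost surely $u(2^{-j})\notin\cH_0$ for all $j$.

(ii) Take $f=h=0$ and $g(x)=A^\nu x$. Let $X_t=t^{\alpha'}$ with $\alpha<\alpha'<\nu\wedge1$, lifted geometrically, and let $|\xi_k|=2^{-k^2}$. Then $|u_k(4^{-k})|=2^{-k^2}\exp(4^{k(\nu-\alpha')}-1)\to\infty$.

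(iii) Take $f=h=0$, $e=2$ and $g^i(x)=A^\alpha B_ix$, where $B_1=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ and $B_2=B_1^\top$ act on each coordinate. With $P_i=\exp B_i$, put
\[
P=(P_1P_2P_1^{-1}P_2^{-1})(P_1P_2^{-1}P_1^{-1}P_2)=\begin{pmatrix}21&-8\\8&-3\end{pmatrix}\begin{pmatrix}13&8\\8&5\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $258$, so its spectral radius exceeds $256$. It is the solution operator of $dy=\sum_iB_iy\,dX^i$ along a loop consisting of two unit squares of opposite orientation. On $[2^{-k-1},2^{-k}]$, $k\ge0$, let $X$ run $2^k$ times at constant speed through this loop, scaled by $4^{-k\alpha}$.

A complete loop has zero increment and zero area. By Chen's relation, the canonical lift over $[s,t]$ is therefore determined by at most two incomplete loops, each of length $\lesssim\ell^\alpha$. Hence the lift extends to an element of $\mathscr C^\alpha([0,1],\R^2)$.

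We have $u_k(t)=e^{-4^kt}\Phi_k(t)\xi_k$, where $\det\Phi_k=1$ and $\Phi_k(2^{-k})=P^{2^k}\Phi_k(2^{-k-1})$. A $2\times2$ matrix of determinant $1$ has the same norm as its inverse. So $\|\Phi_k(t_k)\|\ge16^{2^k}$ for some $t_k\in\{2^{-k-1},2^{-k}\}$. Choose $\xi_k$ of norm $2^{-k^2}$ in a direction where this norm is attained. Then $|u_k(t_k)|\ge2^{-k^2}(16/\exp1)^{2^k}\to\infty$.
\end{proof}

\section{An example}\label{S6}

On the torus $\mathbb T^n$ of any dimension, consider
\begin{equation}\label{heat}
du=\big[\Delta u+f(t,x,u,\nabla u)\big]dt+g(x,u)\,d\bX_t+h(x,u)\,dW_t,\qquad u_0=\xi ,
\end{equation}
for a real-valued $u$ and any $\bX\in\mathscr C^\alpha$. For $f=h=0$, the mild approach of \cite{DGT12} gave local solutions to equations of this type, and global ones after smoothing the nonlinearity.

\begin{assumption}\label{C}\leavevmode
\begin{enumerate}[(i)]
\item $f$ is progressively measurable and uniformly Lipschitz in $(u,\nabla u)$, and $f(\cdot,\cdot,0,0)$ is bounded.
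\item $g\in C_b^4(\mathbb T^n\times\R,\R^e)$.
\item $h\in C^1(\mathbb T^n\times\R,\R^d)$ and $\partial_uh\in C_b^1$.
\end{enumerate}
\end{assumption}

For instance, $g=\sin u$ and $h=u$ are allowed. Choose $\nu<\alpha$ and $\theta,\beta,\mu,\lambda$ as in \eqref{exps}. Take $s_0>0$ so small that
\[
s_0<1-2\beta,\qquad s_0<2(2\beta-\theta),\qquad\varrho:=(1-s_0)\beta>\theta-\tfrac12 ,
\]
and take a finite $r>2\vee(n/s_0)$. Put $\cH_a=B^{2a}_{r,r}(\mathbb T^n)$ and $\gamma=\theta+s_0/2$. These Besov spaces have martingale type 2, and the heat semigroup satisfies \eqref{S} on them. The smoothness $2\gamma$ can be made arbitrarily close to $2-2\alpha$.

\begin{theorem}
Let Assumption \ref{C} hold, and let $\xi$ be $\cF_0$-measurable with values in $B^{2\gamma}_{r,r}$. Then \eqref{heat} has a unique global mild solution. It has continuous paths in $B^{2\gamma}_{r,r}$, satisfies \eqref{mom}, and depends continuously on $(\xi,\bX)$ in the sense of Theorem \ref{cont}.
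\end{theorem}

\begin{proof}
By the choice of exponents,
\begin{equation}\label{emb}
\cH_\gamma\subset W^{1,r}\subset\cH_{\gamma-\mu}\cap\cH_{\gamma-\nu},\qquad
\cH_{\gamma-\theta}=B^{s_0}_{r,r}\subset L^\infty\subset L^r\subset\cH_{\gamma-2\beta},
\end{equation}
and $2\beta$ is smaller than each of $\zeta$, $2\nu$, $\lambda$ and $\sigma$.

For $b\in[s_0,1)$ the space $B^b_{r,r}$ is a Banach algebra. Its Slobodeckij norm shows that composition with a $C^1_b$ function preserves its bounded sets. By Taylor's formula, $g$ therefore acts on it as a $C^{2,1}_{\rm loc}$ map, and $h$ as a map that is Lipschitz on bounded sets. For $a\in[0,\theta]$ and $b=s_0+2(\eta-a)^+$ we have $\cH_{\gamma-a}\subset B^b_{r,r}\subset\cH_{\gamma-a-\nu}$, which gives Assumption \ref{Ag}. For $h$ take $b=2(\gamma-\mu)$. The map $f$ is Lipschitz from $W^{1,r}$ to $L^r$. So Assumption \ref{A} holds.

The maps $g$ and $h$ have linear growth on $W^{1,r}$. Every other condition on $g$ in Assumption \ref{B} concerns a map from a subspace of $L^\infty$ into a space containing $L^r$, by \eqref{emb}. These conditions follow from the pointwise bounds on $g$ and its derivatives. Finally,
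\[
|h(u)-h(v)|_{\gamma-\theta}\lesssim\|h(u)-h(v)\|_{W^{1,r}}^{s_0}\|h(u)-h(v)\|_{L^r}^{1-s_0}\lesssim(1+|u|_\gamma+|v|_\gamma)^{s_0}|u-v|_{\gamma-\beta}^{1-s_0},
\]
which is condition (b). Theorems \ref{local}, \ref{cont} and \ref{global} now apply.
\end{proof}

\end{document}
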